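\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On arbitrary Cantor constructions and doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the niceness hypothesis from a theorem of Cs\"ornyei and Suomala on the mass that a doubling measure can give to the gaps of a Cantor set. For an arbitrary construction, we determine which masses the gaps can have relative to their concentric surroundings, and for which exponents the measure can decay like a power from each covering interval down to its gap. We answer a question of theirs in the negative. We also give a necessary and sufficient test for a compact set in $\R^d$ to be null (resp.\ to have positive measure) for all doubling measures.
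\end{abstract}

\maketitle

\section{Introduction and notation}

This paper concerns the mass that a doubling measure can give to the gaps of a Cantor set when nothing is assumed about where the gaps lie. A Borel regular measure $\mu$ on a metric space is \emph{doubling}, with constant $K$, if
\[0<\mu(B(x,2r))\le K\mu(B(x,r))<\infty\]
for all open balls $B(x,r)$. We write $\cD(\R^d)$ for the class of doubling measures on $\R^d$. A set $E\subset\R^d$ is \emph{thin} if $\mu(E)=0$ for all $\mu\in\cD(\R^d)$, and \emph{fat} if $\mu(E)>0$ for all $\mu\in\cD(\R^d)$.

By the work of Wu \cite{wu}, Staples and Ward \cite{sw}, and Buckley, Hanson and MacManus \cite{bhm}, the middle interval Cantor set with relative gap lengths $\alpha_n$ is thin exactly when $\sum\alpha_n^p=\infty$ for all $p>0$, and fat exactly when $\sum\alpha_n^p<\infty$ for all $p>0$. Uniform Cantor sets were treated in \cite{hww} and \cite{pw}. Cs\"ornyei and Suomala \cite{cs} dispensed with symmetry, and we work in their setting.

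A \emph{Cantor construction} consists of countable families $\cI_n=\{I_{n,i}\}_i$, $n\in\N$, of closed intervals with disjoint interiors, together with open intervals $J_{n,i}\subset I_{n,i}$, the \emph{gaps}. Writing $C_n=\bigcup_iI_{n,i}$, one requires that $C_1$ is bounded, that $C_{n+1}=C_n\setminus\bigcup_iJ_{n,i}$, that each member of $\cI_{n+1}$ lies in a member of $\cI_n$, and that $\sup_i|I_{n,i}|\to0$. We assume that no $C_n$ has empty interior. The Cantor set is $C=\bigcap_nC_n$. Let $\cI$ be the family of all $I_{n,i}$ with non-empty gap. For $I\in\cI$ we denote the gap by $J_I$ and its midpoint by $x_I$.

Given numbers $0<\alpha_n<1$, the construction is \emph{$(\alpha_n)$-porous} if $|J_{n,i}|\gtrsim\alpha_n|I_{n,i}|$, \emph{$(\alpha_n)$-thick} if $|J_{n,i}|\lesssim\alpha_n|I_{n,i}|$, and \emph{$(\alpha_n)$-regular} if it is both. It is \emph{nice} if, for some $c<1$, every $J_I$ meets the interval $cI$ of length $c|I|$ concentric with $I$. The main result of \cite{cs} reads as follows.

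\begin{thm}[{\cite[Theorem 1.3]{cs}}]\label{thm:cs}
If the construction is nice and $0<p<\infty$, there is $\mu\in\cD(\R)$ with
\begin{equation}\label{eq:cs}
\frac{\mu(J_I)}{\mu(I)}\approx\left(\frac{|J_I|}{|I|}\right)^p\qquad\text{for all }I\in\cI.
\end{equation}
\end{thm}

It follows that the classification above holds for nice regular sets. Cs\"ornyei and Suomala show that Theorem \ref{thm:cs} can fail without niceness. They leave open whether niceness is needed for the following consequence, \cite[Theorem 2.2]{cs}: an $(\alpha_n)$-thick set with $\sum\alpha_n^p<\infty$ for some $p$ is not thin. Ojala \cite{o} later proved the classification for regular sets in uniformly perfect metric spaces, again with the holes at the centres of the construction pieces. The recent work \cite{ww} on homogeneous Cantor sets uses Theorem \ref{thm:cs} after passing to a nice refinement.

Our first result has no hypothesis on the construction, and it allows arbitrary ratios in place of a single power. Let $I^*$ be the longest subinterval of $I$ concentric with $J_I$.

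\begin{thm}\label{thm:ratios}
Consider any Cantor construction and any numbers $\beta_I>0$. There is $\mu\in\cD(\R)$ with $\mu(J_I)/\mu(I^*)\approx\beta_I$ for all $I\in\cI$ if and only if, for some $q\ge1$,
\[\left(\frac{|J_I|}{|I^*|}\right)^{q}\lesssim\beta_I\lesssim\left(\frac{|J_I|}{|I^*|}\right)^{1/q}\qquad\text{for all }I\in\cI.\]
\end{thm}

In a nice construction $|I^*|\ge\max\{|J_I|,(1-c)|I|-|J_I|\}\ge(1-c)|I|/2$. There one may replace $I^*$ by $I$, and Theorem \ref{thm:cs} is a special case.

To keep $I$ itself in general, we must measure how the gaps accumulate. For $0<r\le R$ put
\[E(r,R)=\{x_I: |J_I|\le r,\ |I|\ge R\}.\]
The \emph{crowding exponent} $s\in[0,1]$ of the construction is the infimum of the $t\ge0$ with the following property: for some constant $c$ and all $0<r\le R$, the part of $E(r,R)$ in any interval of length $R$ can be covered by $c(R/r)^t$ intervals of length $r$. Nice constructions have $s=0$, by \eqref{eq:sep} below.

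\begin{thm}\label{thm:main}
Consider any Cantor construction, and let $0<p<\infty$, $p\ne1$. There is $\mu\in\cD(\R)$ such that
\begin{equation}\label{eq:main}
\frac{\mu(L)}{\mu(I)}\approx\left(\frac{|L|}{|I|}\right)^p\qquad\text{for all $I\in\cI$ and all intervals $J_I\subset L\subset I$}
\end{equation}
if and only if $s<\min\{p,1\}$.
\end{thm}

For $p=1$, Lebesgue measure always works. Both theorems come from one result, Theorem \ref{thm:metric}, which holds in every complete metric space with a doubling measure.

Taking $L=J_I$, we see that \eqref{eq:cs} can be achieved whenever $s<\min\{p,1\}$. The examples in Section \ref{sec:por} show that this range cannot be enlarged for any value of $s$. One of them answers the question of \cite{cs} in the negative. For an individual construction, however, \eqref{eq:cs} is weaker than \eqref{eq:main}. The next theorem shows that it is not governed by any threshold.

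\begin{thm}\label{thm:fsigma}
Let $P\subset(0,\infty)$. There is a Cantor construction for which $P$ is the set of all $p$ such that \eqref{eq:cs} holds for some $\mu\in\cD(\R)$ if and only if $P$ is an $F_\sigma$ set containing $1$.
\end{thm}

Finally we drop regularity as well, and ask which compact sets are thin or fat; see \cite[13.20]{he}, \cite{www} and \cite{o} for this problem. Wu \cite{wu} found a test for the sets that are null for all \emph{dyadic} doubling measures on the line. For ordinary doubling measures she gave sufficient conditions. We obtain a test for ordinary doubling measures in every dimension.

Let $\phi(x)=c_de^{-|x|}$ have integral one on $\R^d$, and let $\phi_n(x)=2^{nd}\phi(2^nx)$. For $\lambda>0$ define
\[T_n^+f=\phi_n*\max_{|h|\le\lambda2^{-n}}f(\cdot+h),\qquad T_n^-f=\phi_n*\min_{|h|\le\lambda2^{-n}}f(\cdot+h).\]
For a compact set $E\neq\emptyset$, let $f_m=(1-m\dist(\cdot,E))_+$ and
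\[\omega^\pm_\lambda(E)=\lim_{m\to\infty}\lim_{N\to\infty}T_1^\pm T_2^\pm\cdots T_N^\pm f_m(0).\]

\begin{thm}\label{thm:test}
Let $E\subset\R^d$ be compact and non-empty. The limits above exist, and
\begin{enumerate}
\item $E$ is thin if and only if $\omega_\lambda^+(E)=0$ for all $\lambda>0$;
\item $E$ is fat if and only if $\omega_\lambda^-(E)>0$ for all $\lambda>0$.
\end{enumerate}
\end{thm}

This criterion is an explicit recursion in which no unknown measure appears. It is analytic in nature, and we do not claim a geometric description of all thin or fat sets.

We close the section with notation and two elementary facts. We write $A\lesssim B$ if $A\le cB$ with $c$ independent of the intervals, balls and indices considered, and $A\approx B$ if $A\lesssim B\lesssim A$. The value of $c$ may change from line to line. The open $r$-neighbourhood of a set $F$ is $F^r$. If $\mu$ is doubling on $\R$ or on an interval, then there is $q\ge1$ such that
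\begin{equation}\label{eq:power}
(|L|/|I|)^q\lesssim\mu(L)/\mu(I)\lesssim(|L|/|I|)^{1/q}
\end{equation}
for all intervals $L\subset I$, with $q$ and the constants depending only on the doubling constant; see \cite[Chapter 13]{he}. In particular $\mu$ has no atoms. Secondly, distinct $I,H\in\cI$ satisfy
\begin{equation}\label{eq:sep}
|x_I-x_H|\ge\tfrac12\min\{|I^*|,|H^*|\}.
\end{equation}
Indeed, if $H$ belongs to the same step as $I$ or to a later one, then $x_I$ is not an interior point of $H$.

\section{Consequences for porous and thick sets}\label{sec:por}

The next two theorems extend Theorems 2.1 and 2.2 of \cite{cs}. The passage from the measures to the sets is the same as there.

\begin{thm}\label{thm:por}
If $C$ is $(\alpha_n)$-porous and $\sum\alpha_n^p=\infty$ for some $p>s$, then $C$ is not fat.
\end{thm}

\begin{proof}
If $p\ge1$, replace $p$ by $1$ and let $\mu$ be Lebesgue measure. Otherwise take $\mu$ from Theorem \ref{thm:main}. Summing \eqref{eq:cs} over $\cI_n$ gives $\mu(C_{n+1})\le(1-c\alpha_n^p)\mu(C_n)$, so $\mu(C)=0$.
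\end{proof}

\begin{thm}\label{thm:thick}
Let $C$ be $(\alpha_n)$-thick with $\sum\alpha_n^p<\infty$. Then $C$ is not thin in each of the following cases:
\begin{enumerate}
\item $p\le1$;
\item $s<1$;
\item $|I^*|\gtrsim|J_I|^\theta|I|^{1-\theta}$ for some $\theta<1$ and all $I\in\cI$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case there is $\mu\in\cD(\R)$ with $\mu(J_I)\lesssim(|J_I|/|I|)^p\mu(I)$. For $p\le1$ use Lebesgue measure. For $p>1$, use Theorem \ref{thm:main} in case (2), and Theorem \ref{thm:ratios} with $\beta_I=(|J_I|/|I^*|)^{p/(1-\theta)}$ in case (3). Hence $\mu(C_{n+1})\ge(1-c\alpha_n^p)\mu(C_n)$. Since every $\mu(C_n)$ is positive, $\mu(C)>0$.
\end{proof}

\begin{cor}\label{cor:reg}
Let $C$ be $(\alpha_n)$-regular.
\begin{enumerate}
\item If $s<1$, then $C$ is thin if and only if $\sum\alpha_n^p=\infty$ for all $p>0$.
\item If $s=0$, then $C$ is fat if and only if $\sum\alpha_n^p<\infty$ for all $p>0$.
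\end{enumerate}
\end{cor}

\begin{proof}
The conditions are necessary by the two theorems. Their sufficiency goes back to \cite{wu} and \cite{sw}, and follows from the same computations with \eqref{eq:power} in place of \eqref{eq:cs}.
\end{proof}

The first example answers the question of Cs\"ornyei and Suomala.

\begin{ex}\label{ex:thin}
\emph{There is a thin Cantor set with $|J_{n,i}|=|I_{n,i}|/(n+2)$ for all $n,i$.}

Let $\alpha_n=1/(n+2)$ and start from $[0,1]$. Cut each $I\in\cI_n$, from left to right, into pieces of relative lengths $1-2\alpha_n$, $\alpha_n$, $\alpha_n$, and remove the interior of the middle piece. Starting from $I\in\cI_n$, follow the left pieces for $n$ steps. The interval that remains has relative length
\[\prod_{k=n}^{2n-1}\frac{k}{k+2}=\frac{n+1}{2(2n+1)}\in(\tfrac14,\tfrac13].\]
So the right half of $I$ is covered by the $n$ gaps removed on the way and their right neighbours. Each neighbour is as long as its gap. For $\mu\in\cD(\R)$, these gaps therefore have total mass at least $c\mu(I)$. Thus $\mu(C_{2n})\le(1-c)\mu(C_n)$ for all $n$, and $\mu(C)=0$.

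Here $\sum\alpha_n^p<\infty$ for every $p>1$, the exponent $s$ equals $1$ by Theorem \ref{thm:thick}, and $|I^*|=3|J_I|$. Hence all three bounds in Theorem \ref{thm:thick} are sharp. Moreover \eqref{eq:cs} fails for every $p\ne1$. For $p>1$ it would give $\mu(C)>0$, and for $p<1$ it would give the $n$ gaps above a total mass $\gtrsim n^{1-p}\mu(I)$.
\end{ex}

\begin{ex}\label{ex:fat}
\emph{For each $0\le t<1$ there is a fat $(\alpha_n)$-regular set, not nice, with $s=t$ and $\sum\alpha_n^t=\infty$.} In particular, \eqref{eq:cs} fails for this set whenever $p\le s$.

Let $t_k\in(t,1)$ decrease to $t$, and let $\varepsilon_k=2^{-k-3}$. We proceed in stages, starting from $[0,1]$. Stage $k$ acts on each interval $H$ left by the previous stage. First remove the concentric gap of length $\varepsilon_k|H|$, and let $Q^\pm$ be the two adjacent intervals of the same length. In each of $Q^\pm$, take the $2^m$ intervals of generation $m$ of the symmetric Cantor set with contraction ratio $2^{-1/t_k}$. Call their open middle thirds the \emph{cluster gaps} of $H$. They have length $\ell|H|$, where $\ell=\varepsilon_k2^{-m/t_k}/3$, and we choose $m=m_k$ so that $2^m\ell^t\ge1$.

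In the next $2^m$ steps remove the cluster gaps, one on each side per step, working outwards from the centre. Each is removed from an interval that contains an endpoint of $H$ and has length between $|H|/4$ and $|H|/2$. During these steps all other subintervals of $H$ lose a concentric gap of relative length $\ell$. These other intervals lie in $Q^\pm$.

The construction is regular with $\sum\alpha_n^t=\infty$, and it is not nice since $\varepsilon_k\to0$. Stage $k$ removes from $H$ only a subset of $3\varepsilon_kH$, so $C$ is fat by \eqref{eq:power}. Theorem \ref{thm:por} now gives $s\ge t$.

For the reverse inequality, consider the points of $E(r,R)$ in an interval of length $R$. By \eqref{eq:sep}, at most three come from concentric gaps. The others come from cluster gaps of intervals $H$ with $|H|\ge R$. The cluster gaps of $H$ are at distance at least $|H|/4$ from $\partial H$, so the argument for \eqref{eq:sep} shows that at most five intervals $H$ contribute. If $H$ belongs to stage $k$, its contribution consists of at most $2^{m_k+1}$ points. It can also be covered by $c(R/r)^{t_k}$ intervals of length $r$, with $c$ absolute, since it lies within $2r$ of two self-similar sets of dimension $t_k$. Using the first bound for small $k$ and the second for large $k$, we get $s\le t$.
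\end{ex}

\section{Proofs of Theorems \ref{thm:ratios} and \ref{thm:main}}

Let $(X,d)$ be a complete metric space with a doubling measure $\sigma$. Closed balls in $X$ are then compact. Consider any family of triples $(x_g,r_g,R_g)$ with $x_g\in X$ and $0<r_g\le R_g\le1$, and put $E(r,R)=\{x_g:r_g\le r,\ R_g\ge R\}$. For a doubling measure $\nu$ and $0<\varepsilon\le1$, let
\[m_\nu(\varepsilon)=\sup_{x\in X,\,R>0}\frac{\nu\bigl(B(x,R)\cap E(\varepsilon R,R)^{\varepsilon R}\bigr)}{\nu(B(x,R))},\]
and let $\kappa=\sup\{t\ge0:m_\sigma(\varepsilon)=O(\varepsilon^t)\}$. Given real numbers $a_g$, we look for a doubling measure $\mu$ such that
\begin{equation}\label{eq:road}
\frac{\mu(B(x_g,r))}{\mu(B(x_g,R))}\approx\Bigl(\frac rR\Bigr)^{a_g}\frac{\sigma(B(x_g,r))}{\sigma(B(x_g,R))}\qquad\text{whenever }r_g\le r\le R\le R_g.
\end{equation}

\begin{thm}\label{thm:metric}
\begin{enumerate}
\item Suppose that $(a_g)$ is bounded and $\kappa>\max\{0,-\inf a_g\}$. Suppose also that, for some $c_0>0$, we have $a_g=a_h$ whenever
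\[\max\{r_g,r_h,d(x_g,x_h)\}<c_0\min\{R_g,R_h\}.\]
Then there is a doubling measure satisfying \eqref{eq:road}.
\item If $a_g=a\ne0$ for all $g$ and some doubling measure satisfies \eqref{eq:road}, then $\kappa>\max\{0,-a\}$.
\end{enumerate}
\end{thm}

The number $\kappa$ is a variant of the Assouad codimension, and the threshold resembles the one for powers of $\dist(\cdot,E)$ to be Muckenhoupt weights \cite{diltv}. Redistributing mass one scale at a time goes back to Vol'berg and Konyagin \cite{vk}, and Ojala \cite{o} used products of normalised radial weights. Here the weights are built around whole sets of centres, which need not be separated.

\begin{proof}[Proof of Theorem \ref{thm:metric} (1)]
Let $A=\sup|a_g|$ and $b=\max\{0,-\inf a_g\}$. Choose $t<\kappa$ and $0<\eta<1$ with $\eta t>b$. For a small $\varrho>0$ and $k\ge0$, put
\[\ell_k=\varrho^k,\qquad\delta_k=\varrho^\eta\ell_k,\qquad E_k=E(\ell_{k+1},\ell_k).\]
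Call $g$ \emph{active at step $k$} if $r_g\le\ell_{k+1}$ and $R_g\ge\ell_k$. Until $\varrho$ has been fixed, constants are independent of $\varrho$ and $k$. Since $E_k\subset E(2\delta_k,\ell_k)$,
\begin{equation}\label{eq:small}
\sigma\bigl(B(x,\ell_k)\cap E_k^{2\delta_k}\bigr)\le c\varrho^{\eta t}\sigma(B(x,\ell_k))\qquad\text{for all }x\in X.
\end{equation}

\begin{claim}\label{cl:step}
If $\varrho$ is small enough, there are positive functions $W_0=1$ and $W_{k+1}=w_kW_k$ with the following properties.
\begin{enumerate}
\item[(a)] $\log W_k$ is $\ell_k^{-1}$-Lipschitz.
\item[(b)] $\frac12\varrho^A\le w_k\le2\varrho^{-A}$, and $w_k(x_g)=\varrho^{a_g}$ if $g$ is active at step $k$.
\item[(c)] The measures $\mu_k=W_k\sigma$ and $\mu_{k+1}$ give the same mass to each set in a countable Borel partition of $X$, whose members lie in balls of radius $\ell_k$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:step}]
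Suppose that $W_k$ satisfies (a), and let $D=\dist(\cdot,E_k)$, with $D=\infty$ if $E_k$ is empty. If $D(x)<2\delta_k$, put $a(x)=a_g$ for any active $g$ with $d(x,x_g)<2\delta_k$. This does not depend on $g$ once $4\varrho^\eta<c_0$. Elsewhere put $a(x)=0$. Define
\[v=\varrho^{\,a(\cdot)(1-D/\delta_k)_+},\qquad\theta=\min\{1,(D/\delta_k-1)_+\}.\]
Then $\varrho^A\le v\le\varrho^{-b}$, and $v=1$ outside $E_k^{\delta_k}$. The function $\theta$ vanishes on $E_k^{\delta_k}$ and equals $1$ outside $E_k^{2\delta_k}$. Moreover $\log v$ is Lipschitz with constant $2A\log(1/\varrho)/\delta_k$. For points at distance at least $\delta_k$ this is trivial. For closer points $x,y$, either $v(x)=v(y)=1$ or $a(x)=a(y)$.

Take a maximal $\ell_k$-separated set $\{z_i\}$ and a Borel partition $\{Q_i\}$ of $X$ with $B(z_i,\ell_k/2)\subset Q_i\subset B(z_i,\ell_k)$. Let
\[\psi_i=(1-2d(\cdot,z_i)/\ell_k)_+,\qquad\gamma_i=\frac{\int_{Q_i}(1-v)\,d\mu_k}{\int\theta\psi_i\,d\mu_k}.\]
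By (a), $W_k$ is within a factor $e$ of $W_k(z_i)$ on $Q_i$. Write $M_i=W_k(z_i)\sigma(B(z_i,\ell_k))$. By \eqref{eq:small}, the numerator has absolute value at most $c\varrho^{\eta t-b}M_i$. The denominator is at least
\[(2e)^{-1}W_k(z_i)\,\sigma\bigl(B(z_i,\ell_k/4)\setminus E_k^{2\delta_k}\bigr)\ge M_i/c\]
for small $\varrho$. Hence $|\gamma_i|\le\frac12$ for small $\varrho$.

Set $u=1+\theta\sum_i\gamma_i\psi_i$ and
\[w_k=uv=v+\theta\sum_i\gamma_i\psi_i.\]
We have $\frac12\le u\le\frac32$, and $u=1$ on $E_k$, so (b) holds. The choice of $\gamma_i$ gives (c). The function $\log u$ is $6\delta_k^{-1}$-Lipschitz. Therefore $\log W_{k+1}$ has Lipschitz constant at most
\[\frac{7+2A\log(1/\varrho)}{\delta_k}=\frac{(7+2A\log(1/\varrho))\varrho^{1-\eta}}{\ell_{k+1}},\]
which is at most $\ell_{k+1}^{-1}$ for small $\varrho$.
\end{proof}

Fix such a $\varrho\le\frac13$. From now on constants may depend on it.

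\begin{claim}\label{cl:limit}
There is a doubling measure $\mu$ with $\mu(B(x,r))\approx W_k(x)\sigma(B(x,r))$ for all $x\in X$, $k\ge0$ and $\ell_{k+1}<r\le\ell_k$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:limit}]
By (c), $\mu_{k+1}(F)\le\mu_k(F^{2\ell_k})$ and $\mu_k(F)\le\mu_{k+1}(F^{2\ell_k})$ for all Borel sets $F$. Iterating, for $l\ge k$ we get
\[\mu_l(B(x,r))\le\mu_k(B(x,r+3\ell_k)),\qquad\mu_k(B(x,r))\le\mu_l(B(x,r+3\ell_k)).\]
So a subsequence of $(\mu_l)$ converges vaguely to a measure $\mu$, and
\[\mu_k(B(x,r/5))\le\mu(B(x,r))\le\mu_k(B(x,2r))\qquad\text{for }r\ge5\ell_k.\]
By (a), this gives $\mu(B(x,r))\approx W_k(x)\sigma(B(x,r))$ when $k\ge1$ and $5\ell_k\le r\le10\ell_{k-1}$, and also when $k=0$ and $r\ge5$. Any pair of radii $r,2r$ lies in one of these ranges, so $\mu$ is doubling. The claim follows by comparing $r\in(\ell_{k+1},\ell_k]$ with $5\ell_k$.
\end{proof}

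Now let $r_g\le r\le R\le R_g$, with $\ell_{k+1}<R\le\ell_k$ and $\ell_{l+1}<r\le\ell_l$. Then $g$ is active at all steps $j$ with $k<j<l$. By (b),
\[\frac{W_l(x_g)}{W_k(x_g)}=\prod_{j=k}^{l-1}w_j(x_g)\approx\varrho^{(l-k)a_g}\approx(r/R)^{a_g},\]
and \eqref{eq:road} follows from Claim \ref{cl:limit}.
\end{proof}

For the converse we adapt the standard proof that porous sets have small neighbourhoods.

\begin{lemma}\label{lem:porous}
Suppose that $m_\nu(\varepsilon_0)<1$ for some doubling measure $\nu$ and some $\varepsilon_0$. Then for every doubling measure $\nu'$ there is $t>0$ with $m_{\nu'}(\varepsilon)=O(\varepsilon^t)$.
\end{lemma}

\begin{proof}
Fix $x$ and $r=\varepsilon R$ with $\varepsilon\le\varepsilon_0$. Put $F=E(r,R)\cap B(x,2R)$, $u_j=(\varepsilon_0/4)^jR$ and $H_j=F^{2u_j}$. Suppose that $\varepsilon_0u_j\ge r$. Then $F\subset E(\varepsilon_0u_j,u_j)$, so each ball $B(z,u_j)$ contains a point $y_z$ with $\dist(y_z,F)\ge\varepsilon_0u_j$.

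Let $z$ run through a maximal $4u_j$-separated subset of $F$. The balls $B(y_z,\varepsilon_0u_j/2)$ are disjoint and lie in $H_j\setminus H_{j+1}$, while the balls $B(y_z,7u_j)$ cover $H_j$. Hence $\nu'(H_{j+1})\le\zeta\nu'(H_j)$, where $\zeta<1$ depends only on $\varepsilon_0$ and $\nu'$.

If $j$ is the last index with $\varepsilon_0u_j\ge r$, then $B(x,R)\cap E(r,R)^r\subset H_j$ and $\nu'(H_j)\le\zeta^j\nu'(B(x,4R))$. Since $j=\log(1/\varepsilon)/\log(4/\varepsilon_0)+O(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric} (2)]
Fix $x$ and $r=\varepsilon R$. Let $U$ be the union of the disjoint balls $B(z,r)$, where $z$ runs through a maximal $2r$-separated subset of $E(r,R)\cap B(x,2R)$. For every doubling measure $\nu$,
\[\nu\bigl(B(x,R)\cap E(r,R)^r\bigr)\lesssim\nu(U)\lesssim m_\nu(\varepsilon)\nu(B(x,R)).\]
The second inequality holds because $B(x,3R)$ is covered by boundedly many balls of radius $R$. Summing \eqref{eq:road} over $z$ gives
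\[\frac{\mu(U)}{\mu(B(x,R))}\approx\varepsilon^a\frac{\sigma(U)}{\sigma(B(x,R))}.\]
Taking suprema, we obtain $m_\mu(\varepsilon)\approx\varepsilon^am_\sigma(\varepsilon)$.

Both $m_\mu$ and $m_\sigma$ are at most $1$, and $a\ne0$, so one of them tends to zero as $\varepsilon\to0$. By Lemma \ref{lem:porous}, both are $O(\varepsilon^t)$ for some $t>0$. Hence $m_\sigma(\varepsilon)$ is both $O(\varepsilon^t)$ and $O(\varepsilon^{t-a})$, and $\kappa>\max\{0,-a\}$.
\end{proof}

In the next two proofs $X=\R$, $\sigma$ is Lebesgue measure, and we rescale so that $C_1\subset[0,1]$.

\begin{proof}[Proof of Theorem \ref{thm:ratios}]
Necessity is \eqref{eq:power}. Conversely, the hypothesis lets us write $\beta_I\approx(|J_I|/|I^*|)^{p_I}$ with $1/q\le p_I\le q$. Use the triples $(x_I,|J_I|/2,|I^*|/2)$ and the exponents $a_I=p_I-1$. By \eqref{eq:sep}, each set $E(r,R)$ of this family is $R$-separated. Thus $\kappa\ge1>-\inf a_I$. The last hypothesis of Theorem \ref{thm:metric} (1) holds with $c_0=1$, since it then concerns only $g=h$. Now \eqref{eq:road} gives the result.
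\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the triples $(x_I,|J_I|,|I|)$ and $a=p-1$. If $\mu$ is doubling and $J_I\subset L\subset I$, then $\mu(L)\approx\mu(B(x_I,|L|))$. So \eqref{eq:main} is equivalent to \eqref{eq:road}. The length of the $r$-neighbourhood of a bounded set is comparable to $r$ times its covering number at scale $r$, whence $\min\{\kappa,1\}=1-s$. Thus $\kappa>\max\{0,1-p\}$ if and only if $s<\min\{p,1\}$.
\end{proof}

\section{Proof of Theorem \ref{thm:fsigma}}

First let $P$ be the set of exponents for which a given construction admits \eqref{eq:cs}. Lebesgue measure shows that $1\in P$. Consider the $p\in[1/k,k]$ for which \eqref{eq:cs} holds with constants at most $k$, for some $\mu$ with doubling constant at most $k$ and $\mu([0,1])=1$. Such measures have vaguely convergent subsequences. By \eqref{eq:power} the limits have no atoms, so the masses of intervals converge. These sets of exponents are therefore closed, and their union is $P$.

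For the converse, fix an $F_\sigma$ set $P\ni1$ and put $F=\{1-p:p\in P\}$. We first encode $F$ in a sequence of weights, using classical products over digits.

\begin{lemma}\label{lem:weights}
There are functions $S_j\ge0$ on $[-1,1]$, each constant on the intervals of a grid $N_j^{-1}\mathbb Z$ with $N_j\in\N$, such that the following holds for every $\tau<1$.
\begin{enumerate}
\item If $\tau\in F$, the measures $e^{\tau S_j}dx$ are doubling on $[-1,1]$, uniformly in $j$.
\item If $\tau\notin F$, the ratios $\int_0^1e^{\tau S_j}\big/\int_{-1}^0e^{\tau S_j}$ are unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F$ as an increasing union of compact sets $F_k\ni0$. Enumerate the functions $k\min\{1,m\dist(\cdot,F_k)\}$, $k,m\in\N$, as $g_1,g_2,\dots$. Then $g_j(0)=0$, and $\sup_jg_j(\tau)<\infty$ exactly when $\tau\in F$.

Fix $j$. In $C[-j,1]$, the closed span of the functions $e^{t\tau}-1$, $0\le t\le1$, contains $\tau^m=\lim_{t\to0}t^{-m}(e^{t\tau}-1)^m$ for every $m\ge1$. So it contains $g_j$. Using rational coefficients and allowing repetitions, we find $M,N\in\N$ and $t_1^\pm,\dots,t_M^\pm\in[0,1]$ such that
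\[\Bigl|g_j(\tau)-\frac1N\sum_{i=1}^M\bigl(e^{t_i^+\tau}-e^{t_i^-\tau}\bigr)\Bigr|<\frac12\qquad\text{on }[-j,1].\]
Let $n$ be large and $b=nN\ge M+2$. Put $t_i^\pm=0$ for $i=0$ and for $M<i<b$. If $0<x<1$ has base $b$ digits $x_1,x_2,\dots$, define $S_j(\pm x)=\sum_{k=1}^nt^\pm_{x_k}$. Then
\[\int_0^1e^{\tau S_j(\pm x)}dx=Z_\pm(\tau)^n,\qquad Z_\pm(\tau)=1+\frac1{nN}\sum_{i=1}^M\bigl(e^{t_i^\pm\tau}-1\bigr).\]
We fix $n$ so large that $|n\log(Z_+/Z_-)-g_j|<1$ on $[-j,1]$. This gives (2).

For (1), let $\tau\in F$. We may ignore the finitely many $j<|\tau|$. The mean of $e^{\tau S_j}$ over a $b$-adic interval of level $k\le n$ is $\exp(\tau\sum_{i\le k}t_{x_i}^\pm)Z_\pm^{n-k}$, and the function is constant on intervals of level $n$. Hence the means over an interval and over one of its children agree within a factor $e^{|\tau|}$. The same is true for neighbours of equal level on the same side of the origin. Indeed, after the first place where they differ, their digits are $0$ or $b-1$, and $t_0^\pm=t_{b-1}^\pm=0$. For the two neighbours meeting at the origin, the ratio is $(Z_+/Z_-)^{n-k}$. This is bounded above and below, because $\sup_jg_j(\tau)<\infty$.

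An interval $L\subset[-1,1]$ with $4b^{-k-1}\le|L|<4b^{-k}$ meets at most five intervals of level $k$, and at least half of $L$ is filled by intervals of level $k+1$. So the mean over $L$ is comparable to the mean over any interval of level $k$ that meets it, with constants independent of $b$. This proves (1).
\end{proof}

We now modify the middle third construction inside each of its intervals $H_j=[2\cdot3^{-j},3^{1-j}]$, $j\ge1$. Use affine coordinates in which $H_j=[-1,1]$. Let $Q=[-\delta,\delta]$, where $\delta=\delta_j\le\frac18$ will be chosen shortly. Divide $Q$ into intervals of length $\delta/N_j$. On each of them $S_j(x/\delta)$ has a constant value $S$, and we cut it into $\lceil e^S\rceil$ equal \emph{tiles}. With $\tau=1-p$, every tile $T$ satisfies
\begin{equation}\label{eq:tile}
|T|^p\approx(\delta/N_j)^{-\tau}\int_Te^{\tau S_j(x/\delta)}dx.
\end{equation}
The quantity $\delta^{-p}\sum_T|T|^p$ is positive, continuous in $p$, and independent of $\delta$. So we can choose $\delta$ such that, for every $p\in[1/j,j]$,
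\begin{equation}\label{eq:gamma}
\sum_T|T|^p=\delta^\gamma\qquad\text{for some }\gamma\in[p/2,3p/2].
\end{equation}

Once $H_j$ has appeared, remove the open middle thirds of its tiles, one per step, from left to right. Each is removed from an interval containing $[\delta,1]$. All other intervals lose their middle thirds, as does this one after the last tile. Middle third gaps satisfy \eqref{eq:cs} for every doubling measure and every $p$. Hence $\mu\in\cD(\R)$ satisfies \eqref{eq:cs} if and only if
\begin{equation}\label{eq:red}
\mu(T)\approx|T|^p\mu(H_j)\qquad\text{for all $j$ and all tiles }T\subset H_j.
\end{equation}

Suppose that \eqref{eq:red} holds. Summing it over the two halves of $Q$ and using \eqref{eq:tile}, we see that the ratio in Lemma \ref{lem:weights} (2) is comparable to $\mu([0,\delta])/\mu([-\delta,0])$. This is bounded, so $p\in P$.

Conversely, let $p\in P$ and $j\ge\max\{p,1/p\}$. On $Q$, let $v$ be the multiple of $e^{\tau S_j(x/\delta)}$ with mean one. We extend $v$ by averaging, as in \cite[Section 2.2]{ww}. If $x\notin Q$ and $e$ is the nearest endpoint of $Q$, let $v(x)$ be the mean of $v$ over $Q\cap B(e,|x-e|)$. Thus $v=1$ for $|x|\ge3\delta$.

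Put $V(h)=\int_{Q\cap B(e,h)}v$. By \eqref{eq:power}, $V(2h)\approx V(h)\approx\int_0^hV(t)\,dt/t$ for $h\le2\delta$. So an interval of length $h\le\delta$ within distance $h$ of $e$ has $v$-mass comparable to $V(h)$. If an interval $L$ has distance at least $|L|$ from $\partial Q$, then either $2L\subset Q$ or $v$ is comparable to a constant on $2L$. On intervals of length at least $\delta$, the mean of $v$ is comparable to $1$. Hence $v\,dx$ is doubling on $\R$, uniformly in $j$.

With $\gamma$ from \eqref{eq:gamma}, let
\[u(x)=\min\{1,\max\{|x|,\delta\}\}^{\gamma-1},\qquad w_j=uv.\]
The measures $u\,dx$ are uniformly doubling. On intervals of length at most $2\delta$, the function $u$ is comparable to a constant. It follows that $\int_Lw_j\approx\int_Lu$ when $|L|\ge\delta$, and that the measures $w_j\,dx$ are uniformly doubling. Moreover $\int_{H_j}w_j\approx1$, and $w_j\approx1$ outside $\frac12H_j$. By \eqref{eq:tile} and \eqref{eq:gamma}, $\int_Tw_j\approx|T|^p$ for all tiles. For the finitely many remaining $j$, take $w_j=1$.

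Return to the original coordinate, and let $\mu$ have density $w_j$ on $H_j$ and density $1$ elsewhere. Then \eqref{eq:red} holds. For any interval $L$, we have $\mu(L\cap H_j)\approx|L\cap H_j|$ unless $L$ meets $\frac12H_j$ and $|L|\le|H_j|/8$. If this exception occurs for $L$ or for $2L$, then $2L\subset H_j$, and $\mu(2L)\lesssim\mu(L)$ by the doubling of $w_j\,dx$. Otherwise $\mu(2L)\approx|L|\approx\mu(L)$. So $\mu$ is doubling, and the proof is complete. \hfill$\Box$

\section{A test for thin and fat sets}

We now prove Theorem \ref{thm:test}. The operators $T_n^\pm$ describe a random walk that may be pushed a bounded amount at each scale. This is a one-player relative of tug-of-war with noise \cite{ps}. We show that every such walk produces a doubling measure, and that every doubling measure is controlled by such walks.

Fix $\lambda>0$ and let $\xi_1,\xi_2,\dots$ be independent with density $\phi$. A \emph{strategy} is a sequence of Borel maps $h_n\colon\R^d\to\R^d$ with $|h_n|\le\lambda2^{-n}$. Starting from $X_0=z$, put
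\[Y_n=X_{n-1}+2^{-n}\xi_n,\qquad X_n=Y_n+h_n(Y_n),\qquad X_\infty=\lim_nX_n.\]
Let $Z_n=2\lambda+\sum_{j\ge1}2^{-j}|\xi_{n+j}|$. Its law does not depend on $n$, and we write $Z$ for a variable with this law. For $n\ge1$ it is independent of $Y_n$. Both $|X_\infty-Y_n|$ and $|X_\infty-X_n|$ are at most $2^{-n}Z_n$. Since $\EE e^{t|\xi_1|}=(1-t)^{-d}$ for $t<1$, we have
\begin{equation}\label{eq:moment}
\EE e^{tZ}<\infty\qquad\text{for all }t<2.
\end{equation}
We shall also use that $u=\phi_n*\nu$, for any measure $\nu\ge0$, satisfies the Harnack inequality
\begin{equation}\label{eq:harnack}
u(y)\le e^{2^n|x-y|}u(x).
\end{equation}

\begin{lemma}\label{lem:walk}
For every strategy, the measure $\mu(A)=\int\PP_z(X_\infty\in A)\,dz$ is doubling and $\mu(B(0,1))\approx1$. The constants depend only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
The measure $\int\PP_z(Y_n\in\cdot)\,dz$ is locally finite, because $|Y_n-z|\le Z_0$. It has a positive density $g_n$ satisfying \eqref{eq:harnack}, and $g_1=1$. Choose $a$ with $\PP(Z\le a)\ge\frac12$, and let $t=4(a+1)$. By independence and \eqref{eq:harnack},
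\begin{align*}
\mu(B(x,(a+1)2^{-n}))&\ge\tfrac12\int_{B(x,2^{-n})}g_n\gtrsim2^{-nd}g_n(x),\\
\mu(B(x,t2^{-n}))&\le\EE\int_{B(x,(t+Z)2^{-n})}g_n\lesssim2^{-nd}g_n(x)\,\EE\bigl[(t+Z)^de^{t+Z}\bigr].
\end{align*}
The last expectation is finite by \eqref{eq:moment}. This proves the doubling inequality for $r\le a+1$. For $r\ge a+1$, the same argument with $g_1=1$ gives $\mu(B(x,r))\approx r^d$.
\end{proof}

\begin{lemma}\label{lem:comp}
For each $K$ there is $\lambda=\lambda(K,d)$ such that
\[\int T_n^-f\,d\mu\le\int f\,d\mu\le\int T_n^+f\,d\mu\]
for all $n$, all bounded continuous $f\ge0$, and all $\mu\in\cD(\R^d)$ with constant $K$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_{|y|\ge t}\phi$. Choose $\lambda$ so large that
\[\Phi(\lambda/3)\le\tfrac12,\qquad\sum_{j\ge0}K^{j+5}\Phi(2^j\lambda)\le\tfrac12.\]
Put $\varrho=\lambda2^{-n}$ and $d\pi(x,y)=\phi_n(y-x)\,dy\,d\mu(x)$. The marginals of $\pi$ are $\mu$ and $\nu=\phi_n*\mu$. We claim that every non-empty Borel set $F$ satisfies
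\begin{equation}\label{eq:hall}
\nu(F)\le\mu(F^\varrho),\qquad\mu(F)\le\nu(F^\varrho).
\end{equation}

Let $D=\dist(\cdot,F)$ and $S=\{\varrho/3<D<2\varrho/3\}$. Let $\Gamma$ be the set of pairs $(x,y)$ with one member in $F$ and the other outside $F^\varrho$. Take a maximal $\varrho/3$-separated set $\{z_i\}$ in $\{D=\varrho/2\}$. The balls $B(z_i,\varrho/6)$ are disjoint subsets of $S$. If $(x,y)\in\Gamma$, then $|x-y|\ge\varrho$ and the segment from $x$ to $y$ meets $\{D=\varrho/2\}$. So $|x-z_i|<2|x-y|$ for some $i$. Splitting according to $2^j\varrho\le|x-y|<2^{j+1}\varrho$, we get
\[\pi(\Gamma)\le\sum_{j\ge0}\Phi(2^j\lambda)\sum_i\mu(B(z_i,2^{j+2}\varrho))\le\tfrac12\mu(S).\]
A jump from $S$ of length less than $\varrho/3$ ends in $F^\varrho\setminus F$. Hence $\pi(S\times F)\le\frac12\mu(S)\le\pi(S\times F^\varrho)$, and
\begin{align*}
\nu(F)&\le\mu(F^\varrho\setminus S)+\pi(S\times F)+\pi(\Gamma)\le\mu(F^\varrho),\\
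\mu(F)&\le\pi(F\times F^\varrho)+\pi(\Gamma)\le\pi((F\cup S)\times F^\varrho)\le\nu(F^\varrho).
\end{align*}
This proves \eqref{eq:hall}.

Let $f^+$ and $f^-$ be the maximum and minimum of $f$ over closed balls of radius $\varrho$, so that $\int T_n^\pm f\,d\mu=\int f^\pm\,d\nu$. We have $\{f^->t\}^\varrho\subset\{f>t\}$ and $\{f>t\}^\varrho\subset\{f^+>t\}$. Apply \eqref{eq:hall} and integrate in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
The operators $T_n^\pm$ are monotone. They increase neither distances in the supremum norm nor Lipschitz constants, and $\|T_n^\pm f-f\|_\infty\le c2^{-n}\operatorname{Lip}(f)$. For bounded Lipschitz $f$, the limit
\[U_n^\pm f=\lim_{N\to\infty}T_n^\pm\cdots T_N^\pm f\]
therefore exists uniformly. It satisfies $U_n^\pm f=T_n^\pm U_{n+1}^\pm f$, and $U_n^\pm f\to f$ uniformly as $n\to\infty$. Since $f_m$ decreases with $m$, the limit $u_n^\pm=\lim_mU_n^\pm f_m$ exists as well, and $\omega_\lambda^\pm(E)=u_1^\pm(0)$. The function $u_n^\pm$ satisfies \eqref{eq:harnack}. So it is continuous, and either identically zero or everywhere positive.

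For $n\le k\le N$, let $h_k(y)$ maximise (resp.\ minimise) $T_{k+1}^\pm\cdots T_N^\pm f(y+h)$ over $|h|\le\lambda2^{-k}$. Taking the lexicographically first extremal point makes $h_k$ Borel. For this choice,
\begin{equation}\label{eq:dp}
\EE[f(X_N)\mid X_{n-1}]=T_n^\pm\cdots T_N^\pm f(X_{n-1}).
\end{equation}
Since $|X_N-X_{n-1}|\le Z_{n-1}$ and $f_1$ has compact support, \eqref{eq:moment} and \eqref{eq:dp} give
\begin{equation}\label{eq:decay}
0\le T_n^\pm\cdots T_N^\pm f_m(x)\le ce^{-|x|},
\end{equation}
with $c$ independent of $n$, $N$ and $m$.

\emph{The conditions are sufficient.} Let $\mu\in\cD(\R^d)$ and take $\lambda$ from Lemma \ref{lem:comp}. Apply that lemma $N$ times to $f_m$. Then let $N\to\infty$ and $m\to\infty$. Dominated convergence applies by \eqref{eq:decay}, since $\mu$ has polynomial growth. We obtain
\begin{equation}\label{eq:sandwich}
\int u_1^-\,d\mu\le\mu(E)\le\int u_1^+\,d\mu.
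\end{equation}
Thus $\omega_\lambda^+(E)=0$ forces $\mu(E)=0$, and $\omega^-_\lambda(E)>0$ forces $\mu(E)>0$.

\emph{Necessity in (1).} Suppose that $\omega_\lambda^+(E)>0$. For each $m$, use the strategy in which $h_n(y)$ maximises $U_{n+1}^+f_m(y+h)$. Then $U_{n+1}^+f_m(X_n)$ is a bounded martingale converging to $f_m(X_\infty)$. So the measure $\mu_m$ from Lemma \ref{lem:walk} satisfies, for $k\le m$,
\[\int f_k\,d\mu_m\ge\int f_m\,d\mu_m=\int U_1^+f_m\,dx\ge\int u_1^+\,dx>0.\]
By the uniform bounds in Lemma \ref{lem:walk}, a subsequence of $(\mu_m)$ converges vaguely to some $\mu\in\cD(\R^d)$. Letting $m\to\infty$ and then $k\to\infty$ gives $\mu(E)>0$.

\emph{Necessity in (2).} Suppose that $\omega^-_\lambda(E)=0$. By monotonicity $u_n^-\ge T_n^-u_{n+1}^-$, so positivity of $u_{n+1}^-$ implies that of $u_n^-$. Hence all $u_n^-$ vanish. By Dini's theorem and \eqref{eq:decay}, $\|U_n^-f_m\|_\infty\to0$ as $m\to\infty$, for each $n$.

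Put $n_1=1$. Given $n_k$, choose first $m_k$ and then $N_k\ge n_k$ so that
\[\|T_{n_k}^-\cdots T_{N_k}^-f_{m_k}\|_\infty<1/k,\qquad m_k2^{-N_k}\EE Z<1/k,\]
and let $n_{k+1}=N_k+1$. At the steps $n_k,\dots,N_k$, use the minimising strategy of \eqref{eq:dp} for $f_{m_k}$. Then for every starting point $z$ and every $k$,
\[\PP_z(X_\infty\in E)\le\EE_zf_{m_k}(X_{N_k})+m_k\EE_z|X_\infty-X_{N_k}|\le2/k.\]
So the doubling measure given by Lemma \ref{lem:walk} vanishes on $E$.
\end{proof}

\begin{rem}
By \eqref{eq:sandwich} and \eqref{eq:harnack}, a compact fat set is fat in a uniform way: every $\mu\in\cD(\R^d)$ with constant $K$ satisfies $\mu(E)\ge e^{-2}\omega^-_{\lambda(K,d)}(E)\,\mu(B(0,1))$. By inner regularity, a Borel set is thin exactly when all its compact subsets are. So part (1) of Theorem \ref{thm:test} also characterises the thin Borel sets.
\end{rem}

\end{document}
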